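\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E\,}
\def\P{\mathbb P}
\def\T{\mathcal T}
\def\F{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Local limit theorems for nonlinear sequences and random fields under physical dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abbreviated Title:} Local limit theorems under physical dependence

\begin{center}\textbf{Abstract}\end{center}

We study partial sums of stationary sequences and random fields that are measurable functions of i.i.d.\ innovations. For sequences with finite variance we prove the uniform local limit theorem, in lattice and non-lattice form, when the physical dependence coefficients are $O(|i|^{-1-\kappa})$ for some $\kappa>0$. This is the decay exponent of the central limit theorem, and it is optimal: for every $\omega\to\infty$ there is a sequence with coefficients $O(\omega(|i|)/|i|)$ that satisfies the central limit theorem but not the local one. For random fields in any dimension, summability of the coefficients alone gives the local limit theorem in total variation. We also obtain uniform local limit theorems for nonlinear fields, with Gaussian and with $\alpha$-stable limits, $0<\alpha\le2$. No Cram\'er condition, mixing condition or spectral gap is assumed.

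\medskip
\noindent\textbf{Keywords:} local limit theorem, physical dependence, nonlinear random fields, stable laws, occupation times

\section{Introduction}

Let $\{\xi_i\}_{i\in\Z^d}$ be i.i.d.\ random elements of a standard Borel space. Many statistics have the form
\begin{equation}\label{model}
S_n=\sum_{j\in\Gamma_n}X_j,\qquad X_j=F(\xi_{j+i},\ i\in\Z^d),
\end{equation}
where $F$ is measurable and the regions $\Gamma_n\subset\Z^d$ are finite. For instance, starting from a linear random field
\begin{equation}\label{linear}
\Xi_j=\sum_{i\in\Z^d}a_i\xi_{j-i},
\end{equation}
one may count the sites at which $\Xi_j$ exceeds a level, or add up the absolute values $|\Xi_j|$. Convergence in distribution describes $S_n$ on intervals as long as its spread. A local limit theorem gives the probability that $S_n$ takes one prescribed value, or falls in an interval of fixed length.

For linear $F$ the characteristic function of $S_n$ is a product. Fortune, Peligrad and Sang (2021) used this to prove local limit theorems for linear fields with finite variance. Peligrad, Sang, Xiao and Yang (2022), whose paper is our starting point, treated innovations attracted to a stable law. For nonlinear $F$ there is no product formula, but the central limit theorem is well understood. Let $\delta_2(i)$ be the $L^2$ norm of the change in $X_0$ when $\xi_i$ is resampled; this is the physical dependence measure of Wu (2005). El Machkouri, Voln\'y and Wu (2013) proved asymptotic normality whenever $\sum_i\delta_2(i)<\infty$. We ask whether dependence of this strength also yields the local limit theorem.

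The local limit theorems known to us require more structure. One group rests on transfer or Markov operators; see Rousseau-Egele (1983), Guivarc'h and Hardy (1988), Aaronson and Denker (2001), Gou\"ezel (2005), Dolgopyat and Sarig (2023), and Dolgopyat and Hafouta (2024). Another extracts a sum of independent variables by conditioning, or assumes a smoothness estimate, which is usually verified in that way; see Dobrushin and Tirozzi (1977), Penrose and Peres (2011), Fang (2014), and Barbour, R\"ollin and Ross (2019). Hafouta (2020) allows polynomial approximation rates, for sums along indices that grow faster than linearly. Under physical dependence, the Berry--Esseen bounds of Jirak (2016, 2026) control concentration functions at the order $n^{-1/2}$. At that order they need a third moment and faster decay, and they do not give local asymptotics.

Our main result, Theorem \ref{seq}, is that for $d=1$ two moments and $\delta_2(i)=O(|i|^{-1-\kappa})$ suffice for the uniform local limit theorem, under a non-lattice or span condition. Theorem \ref{sharp} shows that the exponent cannot be lowered, even if the central limit theorem is assumed. In every dimension, the hypotheses of El Machkouri, Voln\'y and Wu give the local limit theorem in total variation (Theorem \ref{tv}). Theorems \ref{field} and \ref{stable} are uniform local limit theorems for fields, the second with stable limits.

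The difficulty at the critical exponent is the following. Resampling well separated innovations changes $S_n$ by nearly a sum of independent variables. The approximation fails on an event of probability about $n^{-c}$, with $c$ small. This is far more than the probability $n^{-1/2}$ that we want to compute, so the event cannot be discarded. Instead we slide the summation window while keeping the resampled sites fixed. By stationarity, the error is then at most the size of the approximation error times the \emph{occupation density of the moving sum}. Our main estimate, Lemma \ref{occ}, bounds this density almost optimally. It is proved by an induction on scales in which the long range dependence is treated as an arbitrary perturbation of the path. Occupation bounds that are uniform over perturbations were studied for Brownian motion by Bass and Burdzy (2001).

Section 2 fixes the notation. Sections 3 and 4 state the results in total variation and in the uniform sense. Examples are given in Section 5 and proofs in Section 6.

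\section{Notations and preliminaries}

We write $\iota=\sqrt{-1}$, $\hat g(t)=\int e^{-\iota ty}g(y)\,dy$, and $|i|$ for the maximum norm on $\Z^d$. The relation $a\ll b$ means $a\le Cb$, and $a\asymp b$ means $a\ll b\ll a$. We put $N=|\Gamma_n|$ and always assume that
\[
N\to\infty\quad\text{and}\quad|\Gamma_n\triangle(\Gamma_n+k)|=o(N)\ \text{ for each }k\in\Z^d.
\]
Nothing else is assumed about the shape of the regions.

Let $\{\xi_i'\}$ be an independent copy of the innovations. For a random variable $Z$ and $R\subset\Z^d$, let $Z^R$ be obtained from $Z$ by substituting $\xi_i'$ for $\xi_i$ at all $i\in R$. Put
\[
D_iZ=Z-Z^{\{i\}},\qquad \delta_p(i)=\|D_iX_0\|_p\quad(p\ge2).
\]
For heavy tails we use a truncated version. Let $V$ be positive and non-increasing on $[1,\infty)$, and regularly varying with index $-\alpha$, $0<\alpha\le2$. Define
\[
\|Z\|_{[h]}=\|\min(|Z|/h,1)\|_2,\qquad \|Z\|_V=\sup_{h\ge1}\frac{\|Z\|_{[h]}}{\sqrt{V(h)}},\qquad \delta_V(i)=\|D_iX_0\|_V .
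\]
Each of $\|\cdot\|_p$, $\|\cdot\|_{[h]}$, $\|\cdot\|_V$ is subadditive and satisfies the Efron--Stein inequality
\begin{equation}\label{ES}
\|Z-Z^R\|\ll\Big(\sum_{i\in R}\|D_iZ\|^2\Big)^{1/2}.
\end{equation}
For $\|\cdot\|_p$, reveal the $\xi_i$, $i\in R$, one at a time. The resulting martingale differences are conditional expectations of the $D_iZ$, and Burkholder's inequality applies. For the other two, apply the case $p=2$ to $e^{\iota sZ/h}$ and integrate in $s$ against the normal density.

For $\delta=\delta_p$ or $\delta=\delta_V$, and $\kappa>0$, we use the following condition.

\medskip
\noindent\textbf{Condition} $(D_\kappa)$: every $\delta(i)$ is finite and $\big(\sum_{|i|>r}\delta(i)^2\big)^{1/2}\ll r^{-d/2-\kappa}$.
\medskip

It holds if $\delta(i)\ll(1+|i|)^{-d-\kappa}$. By the Cauchy--Schwarz inequality on dyadic shells, it implies $\sum_{|i|>r}\delta(i)\ll r^{-\kappa}$.

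When $\delta$ is summable, the \emph{total response} to the $i$-th innovation,
\[
\Delta_i=\sum_{j\in\Z^d}D_iX_j,
\]
is well defined and has a symmetric law. Such sums go back to the homoclinic method of Gordin (1993). By dominated convergence,
\begin{equation}\label{folner}
\sum_{i\in\Z^d}\|D_iS_n-1_{\Gamma_n}(i)\Delta_i\|\le\sum_k\delta(k)\,|\Gamma_n\triangle(\Gamma_n+k)|=o(N).
\end{equation}
The terms on the left are bounded, so the sum of their squares is also $o(N)$. The arithmetic of $S_n$ enters through the closed group
\[
\T=\{t\in\R:\ \E\cos(t\Delta_0)=1\}.
\]
For the linear field (\ref{linear}) we have $\Delta_0=(\sum a_i)(\xi_0-\xi_0')$. So if $\sum a_i\neq0$, then $\T=\{0\}$ is the familiar assumption that the innovations are non-lattice.

If $\E X_0=0$, $\E X_0^2<\infty$ and $\sum\delta_2(i)<\infty$, then by El Machkouri, Voln\'y and Wu (2013)
\begin{equation}\label{clt}
\E S_n^2/N\to\sigma^2=\sum_j\E X_0X_j,\qquad S_n/\sqrt N\Rightarrow\mathcal N(0,\sigma^2).
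\end{equation}
If $\sigma>0$, then (\ref{ES}) and (\ref{folner}) show that $\Delta_0$ is not almost surely zero, so $\T$ is discrete. We write $f_\sigma$ for the density of $\mathcal N(0,\sigma^2)$.

Given constants $A_n$, $B_n$ and a density $f$, we say that \emph{the local limit theorem holds with $(A_n,B_n,f)$} if the following three statements are true.
\begin{enumerate}
\item[(L0)] $\sup_n\sup_xB_n\P(|S_n-x|\le1)<\infty$.
\item[(L1)] If $\T=\{0\}$, then for every continuous $v$ with compact support,
\[
\sup_{x\in\R}\Big|B_n\E v(S_n-A_n-x)-f(x/B_n)\int v(y)\,dy\Big|\to0 .
\]
\item[(L2)] If $X_0\in a+\Z$ almost surely and $\T=2\pi\Z$, then
\[
\sup_{x\in Na+\Z}\big|B_n\P(S_n=x)-f\big((x-A_n)/B_n\big)\big|\to0 .
\]
\end{enumerate}
These are the forms of Stone and Gnedenko. By monotone approximation, (L1) extends to indicators of bounded intervals.

\section{Convergence in total variation}

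The first theorem needs only the assumptions of the central limit theorem (\ref{clt}).

\begin{theorem}\label{tv}
Let $d\ge1$, $\E X_0=0$, $\E X_0^2<\infty$, $\sum_i\delta_2(i)<\infty$ and $\sigma>0$. Let $\eta$ be independent of the field, with a density, and with a characteristic function that vanishes on $\T\setminus\{0\}$. Then the total variation distance between the law of $S_n+\eta$ and $\mathcal N(0,\sigma^2N)$ tends to zero.
\end{theorem}

If $\T=\{0\}$, every $\eta$ with a density is allowed. Taking $\eta$ uniform on $[0,1]$ gives the lattice form.

\begin{corollary}
If in addition $X_0\in a+\Z$ almost surely and $\T=2\pi\Z$, then
\[
\sum_{x\in Na+\Z}\big|\P(S_n=x)-N^{-1/2}f_\sigma(x/\sqrt N)\big|\to0 .
\]
\end{corollary}

Brice\~no, Kosloff and Paviato (2026) verify $\sum\delta_2(i)<\infty$ for regular observables of many lattice spin systems, so Theorem \ref{tv} applies to those models.

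\section{Local limit theorems}

\subsection{Stationary sequences}

The following is the main result of the paper.

\begin{theorem}\label{seq}
Let $d=1$ and $\Gamma_n=\{1,\dots,n\}$. Assume that $\E X_0=0$, $\E X_0^2<\infty$, $\sigma>0$, and that $\delta_2$ satisfies $(D_\kappa)$ for some $\kappa>0$. Then the local limit theorem holds with $(0,\sqrt n,f_\sigma)$.
\end{theorem}

For $\delta_2(i)\asymp1/|i|$, the normalization $\sqrt n$ is already wrong for some linear processes. The next theorem shows that assuming (\ref{clt}) does not allow a lower exponent.

\begin{theorem}\label{sharp}
Let $\omega:\mathbb N\to[1,\infty)$ tend to infinity. There is a centered sequence (\ref{model}) with finite variance and $\delta_2(i)\ll\omega(|i|)/|i|$ for $i\ne0$, such that $\E S_n^2/n\to\sigma^2>0$ and $S_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$, while
\[
\limsup_{n\to\infty}\ \sqrt n\,\sup_x\P(|S_n-x|\le1)=\infty .
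\]
\end{theorem}

\subsection{Random fields}

In higher dimensions we reach the critical decay exponent $d$ by assuming more moments.

\begin{theorem}\label{field}
Let $d\ge1$, $p\ge2$, $\E X_0=0$, $\E|X_0|^p<\infty$ and $\sigma>0$. If $\delta_p$ satisfies $(D_\kappa)$ with $p\kappa>d$, then the local limit theorem holds with $(0,\sqrt N,f_\sigma)$.
\end{theorem}

The last theorem passes from a stable limit theorem to its local form. It assumes no moments.

\begin{theorem}\label{stable}
Let $d\ge1$ and $0<\alpha\le2$. Assume that $\delta_V$ satisfies $(D_\kappa)$ with $\kappa>d/\alpha$, and that
\begin{equation}\label{lower}
1-\E\cos(t\Delta_0)\gg V(1/t)\quad\text{for small }t>0.
\end{equation}
Suppose that $NV(B_n)\asymp1$ and that $(S_n-A_n)/B_n$ converges in distribution to a stable law with density $f$. Then the local limit theorem holds with $(A_n,B_n,f)$.
\end{theorem}

\begin{remark}
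We do not know whether $\sum\delta_2(i)<\infty$ alone gives the uniform theorem, nor whether Theorem \ref{seq} holds for cubes in $\Z^d$, $d\ge2$, with two moments and every $\kappa>0$. The bound $\kappa>d/\alpha$ is not claimed to be optimal. The conditions on $\T$ are sufficient but not always necessary. Fields with non-summable dependence coefficients are not covered.
\end{remark}

\section{Examples}

In the first three examples, $\Xi_j$ is the linear field (\ref{linear}), with $a\not\equiv0$ and $|a_i|\ll(1+|i|)^{-b}$. The innovations have infinite variance and are attracted to an $\alpha$-stable law. We put $\Xi_j^0=\Xi_j-a_j\xi_0$.

\begin{example}[Bounded functionals]\label{ex1}
Let $X_j=\Phi(\Xi_j)-\E\Phi(\Xi_0)$ with $\Phi$ bounded and Lipschitz, and assume $\sigma>0$. For every $\alpha'<\alpha$,
\[
\delta_2(-i)^2\ll\E\min(a_i^2\xi_0^2,1)\ll|a_i|^{\alpha'}.
\]
So Theorem \ref{tv} applies when $\alpha b>2d$, and Theorem \ref{seq} applies when $d=1$ and $\alpha b>2$. The latter is the range in which Gaussian limits are known (Hsing, 1999; Wu, 2003). For $\alpha b<2$, non-Gaussian limits occur (Surgailis, 2002).

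If the support of $\xi_0$ is an interval, then $\T=\{0\}$. Indeed, $\Delta_0=G(\xi_0)-G(\xi_0')$, where
\[
G(s)=\sum_j\big[\Phi(\Xi_j^0+a_js)-\Phi(\Xi_j^0)\big]
\]
is continuous. If its increments on an interval lie in a lattice, they vanish, and then $\Delta_0=0$.
\end{example}

\begin{example}[Exceedance counts]
Let $d=1$, let $\xi_0$ have a bounded and positive density, and let at least two coefficients be non-zero. Take $X_j=1\{\Xi_j>c\}-\P(\Xi_0>c)$ and assume $\sigma>0$. The $\Xi_j^0$ have uniformly bounded densities, so $\delta_2(-i)^2\ll\E\min(|a_i\xi_0|,1)$. Hence Theorem \ref{seq} applies when $b\min(\alpha,1)>2$.

As a function of $\xi_0$, the variable $X_j$ jumps at $s_j=(c-\Xi_j^0)/a_j$ when $a_j\ne0$. These points are locally finite because $\sum|a_j|<\infty$. They are almost surely distinct because $a$ is not proportional to a shift of itself. Thus $\P(|\Delta_0|=1)>0$ and $\T=2\pi\Z$, and (L2) gives the point probabilities of the number of exceedances.
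\end{example}

\begin{example}[A nonlinear field with a stable limit]
Let $X_j=|\Xi_j|$, $b>2d(\alpha+1)/\alpha^2$ and $V(h)=\|\xi_0\|_{[h]}^2$. Potter's bounds give $\delta_V(-i)\ll|a_i|^{\alpha'/2}$ for $\alpha'<\alpha$, so $(D_\kappa)$ holds with some $\kappa>d/\alpha$. We have
\[
\big|D_0X_j-|a_j|(|\xi_0|-|\xi_0'|)\big|\le2\min\big(|a_j||\xi_0-\xi_0'|,\ |\Xi_j^0|\big).
\]
For each $j$ and $K$, the right side has $\|\cdot\|_{[h]}^2\ll\P(|\Xi_j^0|>K)V(h)+K^2/h^2$, and $h^2V(h)\to\infty$. With $c=\sum|a_j|$, dominated convergence gives
\[
\|\Delta_0-c(|\xi_0|-|\xi_0'|)\|_{[h]}=o\big(\sqrt{V(h)}\big).
\]
Since $|\xi_0|$ is attracted to an $\alpha$-stable law, (\ref{lower}) follows. Choose $B_n$ with $NV(B_n)\to1$. By (\ref{ES}) and (\ref{folner}), $S_n-c\sum_{i\in\Gamma_n}|\xi_i|$ differs from its median by $o(B_n)$ in probability. So $S_n$ has a stable limit and Theorem \ref{stable} applies. As in Example \ref{ex1}, $\T=\{0\}$ if the support of $\xi_0$ is an interval.
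\end{example}

\begin{example}[The doubling map]
Let $X_j=\phi(2^jx)$, where $x$ is uniform on $[0,1]$ and $\phi$ is $1$-periodic, square integrable and centered, with $\sigma>0$. The innovations are the binary digits of $x$. Changing the $i$-th digit moves $x$ by $2^{-i}$, so Theorem \ref{seq} applies if
\[
\|\phi(\cdot+s)-\phi\|_{L^2[0,1]}\ll|\log s|^{-1-\kappa}\qquad(s\downarrow0).
\]
This allows unbounded, nowhere continuous functions, well outside the H\"older and bounded variation classes of the operator method.
\end{example}

\section{Proofs}

We drop the index $n$ from $S_n$, $\Gamma_n$, $A_n$ and $B_n$.

\medskip
\noindent\textbf{Proof of Theorem \ref{tv}.}
Let $\nu_n$ be the law of $S$ minus $\mathcal N(0,\sigma^2N)$. The set
\[
\mathcal I=\{g\in L^1(\R):\ \|\nu_n*g\|_1\to0\}
\]
is a closed ideal under convolution. We show that the common zeros of the $\hat g$, $g\in\mathcal I$, lie in the discrete set $\T\setminus\{0\}$. By the Wiener--Ditkin theorem (Rudin, 1962, Theorem 7.2.4), a closed ideal with a countable zero set contains every function whose transform vanishes on that set. The density of $\eta$ then belongs to $\mathcal I$. This proves the theorem, because for every $g\in L^1$ the convolution of $\mathcal N(0,\sigma^2N)$ with $g$ differs from $\hat g(0)\,\mathcal N(0,\sigma^2N)$ by $o(1)$ in total variation.

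Below, $\phi$ is any measurable function with $|\phi|\le1$, and all error terms are uniform in $\phi$.

\emph{Non-zero frequencies.} Let $v\in C_c^\infty$ and let $\mu$ be the law of $\Delta_0$. The variable $S-D_iS$ has the same law as $S$, and $\phi*v$ is Lipschitz. By (\ref{folner}),
\[
\E(\phi*v)(S)=\E\int\phi(S-y)\,\frac1N\sum_{i\in\Gamma}v(y-\Delta_i)\,dy+o(1).
\]
By the mean ergodic theorem for $L^1(\R)$-valued fields, the inner average converges in mean to $v*\mu$. Since $\mu$ is symmetric and $v$ is arbitrary, $v-v*\mu\in\mathcal I$ for all $v\in C_c^\infty$. So no $t\notin\T$ is a common zero.

\emph{The frequency zero.} We use Stein's method with a resampling identity of the kind introduced by Chatterjee (2008). Order $\Z^d$ lexicographically, and let $\F_i=\sigma(\xi_l,\,l\le i)$ and $M_i=\E[\Delta_i|\F_i]$. The series $S=\sum_i\E[D_iS|\F_i]$ is orthogonal, so (\ref{folner}) gives $\|S-\sum_{i\in\Gamma}M_i\|_2=o(\sqrt N)$ and $\E M_0^2=\sigma^2$. Moreover $D_iM_i=\E[\Delta_i|\F_i,\xi_i']$, and therefore
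\[
\E[\Delta_0D_0M_0]=\E(D_0M_0)^2=2\sigma^2.
\]

Let $k$ satisfy $|k|\ll\sqrt N$ and $|k'|\ll1$. Exchanging $\xi_i$ and $\xi_i'$ gives $\E[M_ik(S)]=\frac12\E[D_iM_i\cdot D_ik(S)]$. Using (\ref{folner}) again,
\[
\frac1N\E[Sk(S)]=\frac1{2N}\sum_{i\in\Gamma}\E\Big[D_iM_i\int_0^{\Delta_i}k'(S-y)\,dy\Big]+o(1)=\sigma^2\,\E(k'*w)(S)+o(1).
\]
The last step is the same ergodic theorem, with
\[
w(y)=\frac1{2\sigma^2}\E\big[D_0M_0\,(1\{0<y<\Delta_0\}-1\{\Delta_0<y<0\})\big],\qquad w\in L^1,\quad\int w=1 .
\]

Now let $k$ be the bounded solution of Stein's equation
\[
\sigma^2k'(x)-xk(x)/N=\phi(x)-\textstyle\int\phi\,d\mathcal N(0,\sigma^2N).
\]
It satisfies the two bounds above (Chen, Goldstein and Shao, 2011, Lemma 2.4). The function $q(x)=xk(x)/N$ is bounded and $|q'(x)|\ll(\sqrt N+|x|)/N$. Hence $\E|(q*w)(S)-q(S)|\to0$ by dominated convergence. Convolving Stein's equation with $w$, we obtain
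\[
\E(\phi*w)(S)-\textstyle\int\phi\,d\mathcal N(0,\sigma^2N)\to0 .
\]
Thus $w(-\,\cdot)\in\mathcal I$, and $0$ is not a common zero. \qed

\medskip
For $d=1$ we need a maximal inequality. In it, $\F_{R^c}$ is generated by $\{\xi_i\}_{i\notin R}$, together with any auxiliary variables that are independent of the innovations and are never resampled.

\begin{lemma}\label{max}
Let $d=1$, let $R$ be finite, and suppose that $Y_j\in L^2$ and $\|D_{j+k}Y_j\|_2\le\theta_k$ for all $j,k$. Then, with $J$ ranging over finite intervals,
\[
\Big\|\sup_J\Big|\sum_{j\in J}\big(Y_j-\E[Y_j|\F_{R^c}]\big)\Big|\Big\|_2\le4\sqrt{|R|}\,\sum_k\theta_k .
\]
\end{lemma}

\begin{proof}
Reveal the $\xi_i$, $i\in R$, in increasing order, and let $P_i$ be the corresponding martingale difference operators. Then $Y_j-\E[Y_j|\F_{R^c}]=\sum_{i\in R}P_iY_j$ and $\|P_iY_j\|_2\le\theta_{i-j}$. For fixed $k$, the variables $P_{j+k}Y_j$ with $j+k\in R$ are $|R|$ martingale differences. Apply Doob's inequality and sum over $k$.
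\end{proof}

The next lemma is the key to Theorem \ref{seq}. Put $W_u=\sum_{j=u+1}^{u+n}X_j$.

\begin{lemma}\label{occ}
Under the assumptions of Theorem \ref{seq}, for each $\varepsilon>0$ and uniformly in $n$ and $1\le h\le\sqrt n$,
\[
\Big\|\sup_{y\in\R}\#\{1\le u\le n:\ |W_u-y|\le h\}\Big\|_2\ll h\sqrt n\,(n/h^2)^{\varepsilon}.
\]
\end{lemma}

\begin{proof}
We may assume $\kappa<1/2$. The increments of $W$ are $Z_u=W_u-W_{u-1}=X_{u+n}-X_u$. For an interval $b$ of length at most $n$ and $u\in b$, define
\[
Z_{u,b}=\E[X_{u+n}\,|\,\xi_i,\ i\in b+n]-\E[X_u\,|\,\xi_i,\ i\in b].
\]
Write $Z_b=(Z_{u,b})_{u\in b}$, and let $|\cdot|_1$ be the $\ell^1$ norm on $b$. If $u$ is at distance $r$ from the nearer endpoint of $b$, then (\ref{ES}) and $(D_\kappa)$ give $\|Z_u-Z_{u,b}\|_2\ll(1+r)^{-1/2-\kappa}$. Therefore
\begin{equation}\label{l1}
\big\|\,|Z-Z_b|_1\big\|_2\ll|b|^{1/2-\kappa}.
\end{equation}
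For an arbitrary real sequence $z$ on $b$, put
\[
H_b(z)=\sup_y\#\Big\{u\in b:\ \Big|\sum_{s\in b,\,s\le u}z_s-y\Big|\le h\Big\}.
\]

\emph{Step 1: counting visited blocks.} Split an interval $b$ of length $MK\le n$ into consecutive blocks $b_1,\dots,b_M$ of length $K$. Let $\bar Z$ be the concatenation of $Z_{b_1},\dots,Z_{b_M}$. These pieces are i.i.d., because the sets $b_l\cup(b_l+n)$ are disjoint. Let $\nu$ be the maximum over $y$ of the number of blocks on which the partial sums of $\bar Z$ come within $2\sqrt K$ of $y$. We claim that
\begin{equation}\label{nu}
\|(\nu-M^{1/2+\varepsilon})^+\|_2\le\tfrac12
\end{equation}
whenever $M$ and $K$ exceed constants that depend only on $\varepsilon$ and the process.

Let $\zeta_l$ be the sum of $Z_{b_l}/\sqrt K$, and let $\rho_l$ be $2$ plus its largest absolute partial sum. Lemma \ref{max}, with $R=b_l$ and with $R=b_l+n$, and Jensen's inequality give $\E\rho_l^2\ll1$. The law of $\zeta_l$ depends only on $K$. It tends to $\mathcal N(0,2\sigma^2)$ by (\ref{clt}) and the estimate leading to (\ref{l1}). So for large $K$, the Kolmogorov--Rogozin inequality (Petrov, 1975, Chapter III) gives
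\[
\sup_x\P(|\zeta_1+\dots+\zeta_{s-1}-x|\le\lambda)\ll\lambda/\sqrt s\qquad(s\ge1,\ \lambda\ge1).
\]
If blocks $l_1<\dots<l_q$ are all counted for the same $y$, then
\[
|\zeta_{l_a}+\dots+\zeta_{l_{a+1}-1}|\le\rho_{l_a}+\rho_{l_{a+1}}\le\rho_{l_a}\rho_{l_{a+1}}\qquad(1\le a<q).
\]
Condition on these $q$ blocks. The sums over the gaps between them are independent, and each $\rho_{l_a}$ occurs in at most two inequalities. So the probability of all the inequalities is at most $C_q\prod_a(l_{a+1}-l_a)^{-1/2}$. Summing over the tuples gives $\E\binom{\nu}{q}\le C_qM^{(q+1)/2}$, and hence $\E\nu^q\le C_qM^{(q+1)/2}$ with a larger $C_q$. It follows that
\[
\E\big((\nu-M^{1/2+\varepsilon})^+\big)^2\le C_qM^{3/2-(q-2)\varepsilon}.
\]
Taking $q$ large, and then $M$ large, proves (\ref{nu}).

\emph{Step 2: induction on scales.} Fix such an $M$, with $M^\varepsilon\ge2$. Let $K_0=\lceil C_0h^2\rceil$, where $C_0\ge1$ is a large constant depending on $M$. If $K_0>n$, the lemma is trivial. Otherwise put
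\[
K_j=M^jK_0,\qquad t_j=(2M^\varepsilon)^j\sqrt{K_0}.
\]
We show that for every interval $b$ of length $K_j\le n$ there is a variable $e_b\ge0$, depending only on the innovations in $b\cup(b+n)$, such that
\begin{equation}\label{robust}
\|e_b\|_2\le t_j\sqrt{K_j/M},\qquad H_b(z)\le t_j\sqrt{K_j}+e_b+Mt_j\,|z-Z_b|_1\quad\text{for all }z\in\R^b.
\end{equation}
The inequality is pathwise and holds for all $z$ simultaneously, so $z$ may depend on all the innovations.

For $j=0$ take $e_b=0$, since $H_b\le K_0$. Assume (\ref{robust}) at level $j$, and write $K=K_j$, $t=t_j$. Split $b$ of length $MK\le n$ as in Step 1. Given $z$ and $y$, put $\lambda=|z-\bar Z|_1$. The partial sums of $z$ and $\bar Z$ differ by at most $\lambda$, and $h\le\sqrt K$. So if $\lambda\le\sqrt K$, at most $\nu$ blocks contain a point counted in $H_b(z)$ at level $y$. If $\lambda>\sqrt K$, the number of such blocks is at most $M\le M\lambda/\sqrt K$. Applying (\ref{robust}) on each of these blocks gives
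\[
H_b(z)\le t\sqrt K\Big(\nu+\frac{M\lambda}{\sqrt K}\Big)+\sum_{l=1}^Me_{b_l}+Mt\lambda
= t\sqrt K\,\nu+\sum_{l=1}^Me_{b_l}+2Mt\lambda .
\]
Define
\[
e_b=t\sqrt K\,(\nu-M^{1/2+\varepsilon})^++\Big|\sum_{l=1}^M(e_{b_l}-\E e_{b_l})\Big|+2Mt\,|Z_b-\bar Z|_1 .
\]
Since $\sum_l\E e_{b_l}\le t\sqrt{MK}$ and $\lambda\le|z-Z_b|_1+|Z_b-\bar Z|_1$, we obtain
\[
H_b(z)\le(M^\varepsilon+1)\,t\sqrt{MK}+e_b+2Mt\,|z-Z_b|_1 .
\]
This implies the second inequality in (\ref{robust}) at level $j+1$. For the first, use (\ref{nu}), the independence of the $e_{b_l}$, and (\ref{l1}). If $C_0$ is large enough,
\[
\|e_b\|_2\le t\sqrt K\,\big(\tfrac12+1+CM^2K^{-\kappa}\big)\le2t\sqrt K\le t_{j+1}\sqrt{K_{j+1}/M}.
\]

\emph{Step 3: conclusion.} Choose $j$ with $K_j\le n<MK_j$, and cover $[1,n]$ by $M$ intervals of length $K_j$. On each of them, (\ref{robust}) with $z=Z$ and (\ref{l1}) give $\|H_b(Z)\|_2\ll t_j\sqrt n$. Finally $t_j\ll hM^{2\varepsilon j}\le h(n/h^2)^{2\varepsilon}$, and $\varepsilon$ is arbitrary.
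\end{proof}

We treat Theorems \ref{seq}, \ref{field} and \ref{stable} together. In the first two, put $V(h)=h^{-2}$, $\alpha=2$, $A=0$, $B=\sqrt N$ and $\|\cdot\|=\|\cdot\|_p$, with $p=2$ in Theorem \ref{seq}. In the third, put $\|\cdot\|=\|\cdot\|_V$ and $p=2$. In every case $\delta(i)=\|D_iX_0\|$ satisfies $(D_\kappa)$, the bound (\ref{lower}) holds, $\T$ is discrete, and $\|Z\|_{[h]}\le\sqrt{V(h)}\,\|Z\|$ for $h\ge1$. Let
\[
Q=B\sup_x\P(|S-x|\le1),\qquad\psi_h(x)=\frac{h}{h^2+x^2}.
\]

Fix $g$ with $\hat g\in C_c^\infty$ and $\operatorname{supp}\hat g\cap\T\subset\{0\}$. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define the dyadic pieces of $g$ by
\[
\hat g_1(t)=\hat g(t)\big(1-\chi(2t)\big),\qquad\hat g_h(t)=\hat g(t)\big(\chi(ht)-\chi(2ht)\big)\quad(h=2,4,8,\dots).
\]
The functions $\hat g_h(\cdot/h)$ are bounded in $C^2$ and supported in a fixed interval, so
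\begin{equation}\label{gh}
|g_h|+h|g_h'|\ll\psi_h,\qquad\int|\hat g_h|\ll1/h .
\end{equation}
On the support of $\hat g_h$ we have $|t|\asymp1/h$. By (\ref{lower}) near the origin, and by compactness away from it,
\begin{equation}\label{lowerh}
1-\E\cos(t\Delta_0)\gg V(h)\qquad(t\in\operatorname{supp}\hat g_h).
\end{equation}

\begin{lemma}\label{piece}
There are $\theta>0$ and $\Lambda_0$ such that, for all large $n$ and all dyadic $h$ with $\Lambda:=NV(h)\ge\Lambda_0$,
\[
B\sup_x|\E g_h(S-x)|\ll\Lambda^{-\theta}(1+Q).
\]
\end{lemma}

\begin{proof}
The small number $\theta$ is chosen below. For $\Lambda_0$ large we have $h\le B$, and Potter's bounds give
\begin{equation}\label{potter}
(B/h)^{\alpha/2}\ll\Lambda,\qquad B/h\ll\Lambda^{1/\alpha+\theta}.
\end{equation}
Put $m=\lceil\Lambda^\theta/V(h)\rceil$ and $r=\lceil\Lambda^{(1-2\theta)/d}\rceil$.

\emph{Step 1: sparse resampling.} Let $\tilde X_j$ be obtained from $X_j$ by replacing all $\xi_i$ with $|i-j|>r$ by independent copies. We use fresh auxiliary copies for each $j$, and never resample them. Put $Y_j=X_j-\tilde X_j$. By (\ref{ES}), $\|Y_0\|\ll r^{-d/2-\kappa}$, and also $\|D_kY_0\|\le2\min(\delta(k),\|Y_0\|)$. Splitting the sum at $|k|=\sqrt r$ gives
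\begin{equation}\label{Theta}
\Theta:=\sum_k\|D_kY_0\|\ll r^{-\kappa/2}.
\end{equation}

Let $r_0$ be a large constant. For large $n$, at least $N/2$ points of $\Gamma$ are at distance more than $r_0$ from its complement. Also $m(8r+1)^d\ll N\Lambda^{-\theta}$. So for $\Lambda_0$ large we can greedily choose a set $R$ of $m$ such points, at mutual distances greater than $4r$. Each $\tilde X_j$ involves at most one point of $R$. Hence
\begin{equation}\label{split}
S-I=S^R+\sum_{i\in R}U_i,\qquad\text{where}\quad U_i=\sum_{j\in\Gamma}D_i\tilde X_j,\quad I=\sum_{j\in\Gamma}(Y_j-Y_j^R).
\end{equation}
By (\ref{ES}) and (\ref{Theta}), $\|I\|\ll\sqrt m\,\Theta$. We record that
\begin{equation}\label{gamma}
\sqrt{mV(h)}\,\Theta\ll\Lambda^{-\gamma},\qquad\gamma=\frac{(1-2\theta)\kappa}{2d}-\frac\theta2 .
\end{equation}

\emph{Step 2: the sum $S-I$.} Let $\mathcal G$ be generated by all variables except $\{\xi_i\}_{i\in R}$. Then $S^R$ is $\mathcal G$-measurable, and the $U_i$ depend on disjoint families of variables. Given $\mathcal G$, the difference of two independent copies of $U_i$ has, after averaging over $\mathcal G$, the law of $U_i$. Thus $\E|\E[e^{\iota tU_i}|\mathcal G]|^2=\E\cos(tU_i)$, and
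\[
|\E e^{\iota t(S-I)}|\le\prod_{i\in R}\E\big|\E[e^{\iota tU_i}|\mathcal G]\big|\le\prod_{i\in R}\big(\E\cos(tU_i)\big)^{1/2}.
\]
Next, $\|U_i-\Delta_i\|\le\Theta+\sum_{|k|>r_0}\delta(k)$, which is as small as we wish if $r_0$ and $\Lambda_0$ are large. For $t\in\operatorname{supp}\hat g_h$,
\[
\|\sin(tU_i/2)-\sin(t\Delta_i/2)\|_2\ll\|U_i-\Delta_i\|_{[h]}\le\sqrt{V(h)}\,\|U_i-\Delta_i\| .
\]
So (\ref{lowerh}) holds with $U_i$ in place of $\Delta_0$, and the product above is at most $e^{-cmV(h)}\le e^{-c\Lambda^\theta}$. Fourier inversion, (\ref{gh}) and (\ref{potter}) give
\begin{equation}\label{main}
B\,|\E g_h(S-I-x)|\ll(B/h)\,e^{-c\Lambda^\theta}\ll\Lambda^{-\theta}.
\end{equation}

\emph{Step 3: removing $I$ in Theorems \ref{field} and \ref{stable}.} By (\ref{gh}), the difference $|g_h(S-x)-g_h(S-I-x)|$ is $\ll\Lambda^{-\theta}\psi_h(S-x)$ when $|I|\le\Lambda^{-\theta}h$, and it is always $\ll1/h$. We have $B\,\E\psi_h(S-x)\ll Q$. By Markov's inequality and (\ref{gamma}), $\P(|I|>\Lambda^{-\theta}h)\ll\Lambda^{-p(\gamma-\theta)}$. Therefore
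\[
B\,\E|g_h(S-x)-g_h(S-I-x)|\ll\Lambda^{-\theta}Q+\Lambda^{1/\alpha+\theta-p(\gamma-\theta)}.
\]
In both theorems $p\kappa/(2d)>1/\alpha$. So the last exponent is at most $-\theta$ when $\theta$ is small.

\emph{Step 4: removing $I$ in Theorem \ref{seq}.} Here $\Lambda=n/h^2$ and $r\ll n\Lambda^{-2\theta}$. For $\Lambda_0$ large we may take $r\le n/5$ and $R\subset[n/2,3n/4]$. Apply Steps 1 and 2 to each window $\Gamma+u$, $1\le u\le n/4$, with this same $R$. Every such window contains the $r$-neighbourhood of $R$, so $U=\sum_{i\in R}U_i$ does not depend on $u$. Thus (\ref{split}) reads
\[
W_u-I_u=W_u^R+U .
\]
Lemma \ref{max}, applied to $Y_j$ and to $Y_j^R$, together with (\ref{gamma}), shows that $I^*=\max_u|I_u|$ satisfies $\|I^*\|_2\ll h\Lambda^{-\gamma}$.

Write $\operatorname{av}_u$ for the average over $1\le u\le n/4$, and put
\[
L=\sup_y\operatorname{av}_u\psi_h(W_u-y).
\]
Since $\psi_h(x)\ll h^{-1}\sum_{k\in\Z}(1+k^2)^{-1}1\{|x-kh|\le h\}$, Lemma \ref{occ} gives $\|L\|_2\ll\Lambda^\theta/\sqrt n$. The variable $L^R$ has the same law as $L$. By (\ref{gh}),
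\[
|g_h(a)-g_h(a')|\ll\frac{|a-a'|}h\big(\psi_h(a)+\psi_h(a')\big)\qquad(a,a'\in\R).
\]
By stationarity, $\E g_h(S-x)=\operatorname{av}_u\E g_h(W_u-x)$. The shift by $U$ is absorbed by the supremum over $y$, so
\[
\big|\E g_h(S-x)-\operatorname{av}_u\E g_h(W_u-I_u-x)\big|\ll\E\Big[\frac{I^*}h\,(L+L^R)\Big]\ll\frac{\Lambda^{\theta-\gamma}}{\sqrt n}.
\]
For small $\theta$ we have $\gamma\ge2\theta$. Together with (\ref{main}) for each window, this proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{seq}, \ref{field} and \ref{stable}.}
Let $T$ be large, and let $H$ be a power of two with $B/(2T)<H\le B/T$. Then $g=g^*+\sum_{h<H}g_h$, where $\hat g^*(t)=\hat g(t)\chi(Ht)$. Let $\varphi_n$ be the characteristic function of $(S-A)/B$, and let $\varphi$ be its limit, which is integrable. We have
\[
B\,\E g^*(S-A-x)=\frac1{2\pi}\int_{|s|\le4T}\hat g(s/B)\,\chi(Hs/B)\,\varphi_n(s)\,e^{-\iota sx/B}\,ds .
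\]
Here $\varphi_n\to\varphi$ locally uniformly, and $\chi(Hs/B)=1$ for $|s|\le T$. By Lemma \ref{piece} and (\ref{potter}), the remaining pieces contribute $\ll T^{-\theta\alpha/2}(1+Q)$ in total. Hence, for each large $T$, as $n\to\infty$,
\begin{equation}\label{band}
\sup_x\big|B\,\E g(S-A-x)-\hat g(0)f(x/B)\big|\ll\int_{|s|>T}|\varphi(s)|\,ds+T^{-\theta\alpha/2}(1+Q)+o(1),
\end{equation}
with an implied constant independent of $T$.

First take $g\ge1_{[-1,1]}$ with $\hat g$ supported near the origin. Since $Q\le B<\infty$, we may fix $T$ large and absorb the term containing $Q$ in (\ref{band}). This gives (L0). Now let $n\to\infty$ and then $T\to\infty$. The left side of (\ref{band}) tends to zero for every admissible $g$.

Suppose $\T=\{0\}$, and let $v$ be continuous with compact support. Convolve $v$ with an approximate identity whose Fourier transforms lie in $C_c^\infty$. This produces admissible functions $g$ for which $\sum_{l\in\Z}\sup_{[l,l+1]}|v-g|$ is arbitrarily small. In view of (L0), statement (L1) follows.

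For (L2), choose $\hat g\in C_c^\infty(-2\pi,2\pi)$ with $\sum_l\hat g(t+2\pi l)=1$. Then $\hat g(0)=1$ and $g(l)=1\{l=0\}$ on $\Z$. So $\E g(S-x)=\P(S=x)$ for $x\in Na+\Z$, and (L2) follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{sharp}.}
The idea is to subtract a moving average on rare long stretches, which makes the sum over such a stretch abnormally small. Let $\xi_i=(\varepsilon_i,\upsilon_{i,1},\upsilon_{i,2},\dots)$ have independent components, with $\varepsilon_i$ standard normal and $\upsilon_{i,k}$ uniform on $[0,1]$. Put $X_j^{(0)}=\varepsilon_j$ and $q_0=1$.

Suppose that $X^{(k-1)}$ is centered, has finite range, and involves only the $\varepsilon_i$ and the $\upsilon_{i,l}$ with $l<k$. Let $\Theta=1+\sum_i\|D_iX_0^{(k-1)}\|_2$. The martingale decomposition behind (\ref{ES}) and Young's inequality give
\begin{equation}\label{weight}
\Big\|\sum_jw_jX_j^{(k-1)}\Big\|_2\le\Theta\Big(\sum_jw_j^2\Big)^{1/2}.
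\end{equation}
Choose $q=q_k\le q_{k-1}/100$ with $\Theta\sqrt q\le10^{-k}$. Then choose an integer $a\ge(k\Theta/q)^2$. Finally choose an integer $\ell$ so large that it exceeds the range of $X^{(k-1)}$ and $n_k=a\ell$ exceeds all earlier $n_l$; one more largeness condition appears below. Define
\[
\eta_j=1\{\upsilon_{i,k}\le q/n_k\text{ for some }|i-j|\le n_k\},\qquad
\bar X_j=\frac1\ell\sum_{s=1}^\ell X^{(k-1)}_{j+s},\qquad X_j^{(k)}=X_j^{(k-1)}-\eta_j\bar X_j .
\]
The sequence $\eta$ is independent of $X^{(k-1)}$, and $\E\eta_j\le3q$.

\emph{The central limit theorem.} Applying (\ref{weight}) conditionally on $\eta$, we get for every $n$
\[
\Big\|\sum_{j=1}^n\eta_j\bar X_j\Big\|_2\le\Theta\sqrt{3qn}\le10^{-k}\sqrt{3n}.
\]
So $X=\lim_kX^{(k)}$ exists, and its normalized sums are approximated by those of $X^{(k)}$ in $L^2$, uniformly in $n$. The central limit theorem for finite range sequences passes to the limit, together with convergence of the variance, and $\sigma\ge1-\sqrt3/9>0$.

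\emph{The dependence coefficients.} We have
\[
\|D_i(\eta_0\bar X_0)\|_2\le\frac{\Theta\sqrt{3q}}\ell\,1\{|i|\le2\ell\}+\frac{\Theta\sqrt{2qa}}{n_k}\,1\{|i|\le n_k\}.
\]
For $i\ne0$ the first term is $\ll10^{-k}/|i|$. Since $\min_{1\le i\le n}n\,\omega(i)/i\to\infty$, the second is at most $10^{-k}\omega(|i|)/|i|$ if $\ell$ is large enough. Summing over $k$ gives $\delta_2(i)\ll\omega(|i|)/|i|$.

\emph{Failure of the local bound.} With probability at least $q/2$, some $i\in[1,n_k]$ has $\upsilon_{i,k}\le q/n_k$. Then $\eta_j=1$ on $[1,n_k]$, and
\[
\sum_{j=1}^{n_k}X_j^{(k)}=\sum_jw_jX_j^{(k-1)},
\]
with deterministic weights $|w_j|\le1$, at most $2\ell$ of which are non-zero. By (\ref{weight}) and Chebyshev's inequality, this sum is at most $2\Theta\sqrt\ell$ in absolute value with conditional probability at least $1/2$. The later stages alter one of $X_1^{(k)},\dots,X_{n_k}^{(k)}$ with probability at most $3\sum_{l>k}q_l<q/8$. Hence $\P(|S_{n_k}|\le2\Theta\sqrt\ell)\ge q/8$, and
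\[
\sqrt{n_k}\,\sup_x\P(|S_{n_k}-x|\le1)\gg\frac{q\sqrt{n_k}}{\Theta\sqrt\ell}=\frac{q\sqrt a}{\Theta}\ge k .\qquad\qed
\]

\begin{thebibliography}{99}
\bibitem{AD} Aaronson, J. and Denker, M. (2001). Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps. \emph{Stoch. Dyn.} 1.
\bibitem{BRR} Barbour, A. D., R\"ollin, A. and Ross, N. (2019). Error bounds in local limit theorems using Stein's method. \emph{Bernoulli} 25.
\bibitem{BB} Bass, R. F. and Burdzy, K. (2001). The supremum of Brownian local times on H\"older curves. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37.
\bibitem{BKP} Brice\~no, R., Kosloff, Z. and Paviato, N. (2026). Central limit theorems for finitary factors of iid processes. arXiv:2609.35332.
\bibitem{C} Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} 36.
\bibitem{CGS} Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
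\bibitem{DT} Dobrushin, R. L. and Tirozzi, B. (1977). The central limit theorem and the problem of equivalence of ensembles. \emph{Comm. Math. Phys.} 54.
\bibitem{DH} Dolgopyat, D. and Hafouta, Y. (2024). Local limit theorems for expanding maps. arXiv:2407.08690.
\bibitem{DS} Dolgopyat, D. and Sarig, O. (2023). \emph{Local Limit Theorems for Inhomogeneous Markov Chains}. Springer.
\bibitem{EVW} El Machkouri, M., Voln\'y, D. and Wu, W. B. (2013). A central limit theorem for stationary random fields. \emph{Stochastic Process. Appl.} 123.
\bibitem{F} Fang, X. (2014). Discretized normal approximation by Stein's method. \emph{Bernoulli} 20.
\bibitem{FPS} Fortune, T., Peligrad, M. and Sang, H. (2021). A local limit theorem for linear random fields. \emph{J. Time Series Anal.} 42.
\bibitem{Gor} Gordin, M. (1993). Homoclinic approach to the central limit theorem for dynamical systems. \emph{Contemp. Math.} 149.
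\bibitem{Gou} Gou\"ezel, S. (2005). Berry--Esseen theorem and local limit theorem for non uniformly expanding maps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41.
\bibitem{GH} Guivarc'h, Y. and Hardy, J. (1988). Th\'eor\`emes limites pour une classe de cha\^ines de Markov et applications aux diff\'eomorphismes d'Anosov. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 24.
\bibitem{Ha} Hafouta, Y. (2020). A local limit theorem for number of multiple recurrences generated by some mixing processes with applications to Young towers. arXiv:2003.08528.
\bibitem{Hs} Hsing, T. (1999). On the asymptotic distributions of partial sums of functionals of infinite-variance moving averages. \emph{Ann. Probab.} 27.
\bibitem{J1} Jirak, M. (2016). Berry--Esseen theorems under weak dependence. \emph{Ann. Probab.} 44.
\bibitem{J2} Jirak, M. (2026). Optimal nonuniform Berry--Esseen bound with sharp weak dependence. arXiv:2612.00524.
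\bibitem{PSXY} Peligrad, M., Sang, H., Xiao, Y. and Yang, G. (2022). Limit theorems for linear random fields with innovations in the domain of attraction of a stable law. \emph{Stochastic Process. Appl.} 150.
\bibitem{PP} Penrose, M. D. and Peres, Y. (2011). Local central limit theorems in stochastic geometry. \emph{Electron. J. Probab.} 16.
\bibitem{Pe} Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.
\bibitem{RE} Rousseau-Egele, J. (1983). Un th\'eor\`eme de la limite locale pour une classe de transformations dilatantes et monotones par morceaux. \emph{Ann. Probab.} 11.
\bibitem{Ru} Rudin, W. (1962). \emph{Fourier Analysis on Groups}. Interscience.
\bibitem{Su} Surgailis, D. (2002). Stable limits of empirical processes of moving averages with infinite variance. \emph{Stochastic Process. Appl.} 100.
\bibitem{W1} Wu, W. B. (2003). Additive functionals of infinite-variance moving averages. \emph{Statist. Sinica} 13.
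\bibitem{W2} Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102.
\end{thebibliography}

\end{document}
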